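# Post-thermalization and out-of-time-order correlations in open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual information between an open system and its bath may keep decaying after the system has thermalized. This effect, called post-thermalization, has been observed in particular models and reported to be suppressed by interactions. We derive a necessary and sufficient condition for it, valid at any nonzero temperature and any bounded coupling. In a thermalizing system, the mutual information returns to its Gibbs value for all initial states exactly when the out-of-time-order commutators of the system observables decay. We also calculate its long-time value in several cases. Weak local interactions do not suppress post-thermalization of fermions, and the suppression reported for the interacting resonant level is a finite-size effect. In the XY chain, every initial coherence leaves an excess correlation, which we determine exactly. For chaotic dynamics that makes early and late observables free, the weak-coupling limit is universal: a pure qubit with degenerate levels retains the mutual information $\ln(128/27)-1$.

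## I. Introduction

A small system placed in contact with a thermal environment produces entropy as it relaxes. For an initially uncorrelated state, the entropy production has the microscopic form [1,2]

$$\sigma\equiv\Delta S_S-\beta Q=I_{SE}+D(\rho_E\|\rho_E^{\rm eq}).\tag{1}$$

Here $\Delta S_S$ is the entropy change of the system, $Q$ is the heat drawn from the bath, and $I_{SE}$ is the system-environment mutual information. The relative entropy measures how far the bath has moved from its initial state. Thermodynamics fixes the sum of the two terms, but not their separate values.

Ptaszyński and Esposito [3] simulated both terms. For a noninteracting resonant level, they found that $I_{SE}$ decays to a small value after $\sigma$ has saturated, and named this *post-thermalization*. Similar behavior occurs in Brownian motion [4,5] and in a collisional model [6]. The decay was suppressed by a bound state. With seven bath sites, it was also suppressed in an interacting resonant level, in a central spin model, and in an XY chain with a coherent initial state. Reference [3] left the last observation unexplained. It also asked whether post-thermalization can be detected by out-of-time-order correlators, and whether non-Markovianity suppresses it in general. Later work gave an analytic weak-coupling theory of the noninteracting level [7] and examined other ensembles of the bath [8]. To our knowledge, no general criterion has been available.

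Here we show that the outcome is decided by how early and late observables behave when their order is exchanged. With $I_{\rm eq}$ denoting the mutual information of the global Gibbs state, we obtain the following limits.

| Early and late observables | Long-time value of $I_{SE}$ | Section |
|---|---|---|
| commute | $I_{\rm eq}$; the condition is also necessary | IV A |
| commute or anticommute according to parity | $I_{\rm eq}$ plus a difference of two Holevo quantities | IV C |
| are free (at weak coupling) | a universal function of the initial and Gibbs states of the system | IV D |

Several of the ingredients have a history. Averaged out-of-time-order correlators are known to determine Rényi-2 entropies [9,10], and have been related to the growth of mutual information [11]. Condition (iii) in Sec. IV A is akin to the asymptotic completeness of quantum Markov chains [12]. Freeness of early and late observables has been proposed as a feature of chaos [13,14]. What we add is the equivalence with post-thermalization and the exact von Neumann limits.

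Section II formulates Eq. (1) for an infinite bath, and Sec. III describes the method. Section IV contains the results, including those for the models of Ref. [3]. Section V concludes. Two calculations are placed in the Appendices.

## II. Entropy production in an infinite bath

We set $k_B=\hbar=1$. A chemical potential is absorbed into the Hamiltonian. When the particle number is conserved, this changes the state only by separate unitaries on the system and the bath.

Long-time limits require an infinite bath, so we use the algebraic description [15], in which states are expectation functionals. The bath has a unital $C^*$-algebra $\mathcal E$, a strongly continuous dynamics, and a thermal (KMS) state $\eta\equiv\rho_E^{\rm eq}$ with $0\le\beta<\infty$. For $\beta=0$ this means an invariant trace. The system observables form the matrix algebra $M_d$, and $\mathcal A=M_d\otimes\mathcal E$. Adding the bounded term $H_1=H_S+H_I\in\mathcal A$ to the bath Hamiltonian defines the Heisenberg evolution $\tau_t$. The initial state is $\rho_0=\rho_S\otimes\eta$, and $\rho_t=\rho_0\circ\tau_t$.

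Let ${\rm tr}$ be the maximally mixed state of the system, and let $\nu={\rm tr}\otimes\eta$. Perturbing $\nu$ by $H_1$ gives the global Gibbs state $\omega$, which is KMS for $\tau_t$. Both are faithful normal states of the same von Neumann algebra, and every normal state $\phi$ obeys [15,16]

$$D(\phi\|\nu)=D(\phi\|\omega)+D(\omega\|\nu)+\beta[\omega(H_1)-\phi(H_1)].\tag{2}$$

The mutual information is $I(\phi)=D(\phi\|\phi_S\otimes\phi_E)$. We write $I_{SE}(t)=I(\rho_t)$ and $I_{\rm eq}=I(\omega)$.

We use the following properties of the relative entropy [16]. It is monotone under channels, additive on product states, and lower semicontinuous under convergence of expectation values. It is the limit of its restrictions to an increasing family of subalgebras with dense union. It satisfies the chain rule

$$D(\phi\|\gamma\otimes\zeta)=I(\phi)+D(\phi_S\|\gamma)+D(\phi_E\|\zeta).\tag{3}$$

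Finally, for a mixture $\bar\phi=\sum_ip_i\phi_i$, Donald's identity reads $\sum_ip_iD(\phi_i\|\xi)=\chi+D(\bar\phi\|\xi)$. Here $\chi=\sum_ip_iD(\phi_i\|\bar\phi)$ is the Holevo quantity.

Since $D(\rho_t\|\omega)$ is conserved, Eq. (2) gives

$$D(\rho_t\|\nu)=D(\rho_S\|{\rm tr})+\beta[\rho_0(H_1)-\rho_t(H_1)].\tag{4}$$

With $Q=\rho_t(H_1)-\rho_0(H_1)$, Eqs. (3) and (4) reproduce Eq. (1).

By *thermalization* we mean the usual mixing property

$$\omega(X\tau_t(Y))\to\omega(X)\omega(Y),\qquad X,Y\in\mathcal A,\quad |t|\to\infty.\tag{5}$$

Because $\omega$ is faithful, this is equivalent to weak convergence of $\tau_t(Y)$ to the number $\omega(Y)$. Using $\rho_t(X\tau_{-t}(Y))=\rho_0(\tau_t(X)Y)$, we obtain

$$\rho_t(X\tau_{-t}(Y))\to\omega(X)\rho_0(Y),\qquad \nu(X\tau_{-t}(Y))\to\nu(X)\omega(Y).\tag{6}$$

In particular, $\rho_t(X)\to\omega(X)$. By Eqs. (2) and (4), $D(\rho_t\|\nu)$ then tends to

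$$L=D(\rho_S\|{\rm tr})+\beta[\rho_0(H_1)-\omega(H_1)]=D(\omega\|\nu)+D(\rho_0\|\omega).\tag{7}$$

Lower semicontinuity gives

$$\liminf_{t\to\infty}I_{SE}(t)\ge I_{\rm eq}.\tag{8}$$

We therefore say that *post-thermalization* takes place when $I_{SE}(t)\to I_{\rm eq}$, the lowest value allowed.

## III. Two-copy method

Equation (8) may be strict, because the system can remain correlated with an excitation that has left every finite region. We keep track of that excitation by adding a second copy of the observables, represented at time $t$ by $\tau_{-t}(Y)$.

### A. Convergence of the mutual information

Let $\rho_n$ and $\nu_n=\gamma\otimes\eta_n$ be states on algebras $M_d\otimes\mathcal E_n$, with $\gamma$ fixed and faithful. Let $\phi$ and $\psi$ be states on $\mathcal B=M_d\otimes\mathcal G$. To each element $X$ of a generating set of $\mathcal B$, assign a bounded sequence $X_n\in M_d\otimes\mathcal E_n$, with $A_n=A$ for $A\in M_d$.

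**Lemma.** *Suppose that the expectations in $\rho_n$ and $\nu_n$ of every polynomial in the $X_n,X_n^\dagger$ converge to those of the same polynomial in $\phi$ and $\psi$, respectively. Then $\psi=\gamma\otimes\zeta$ for some state $\zeta$. If also $D(\rho_n\|\nu_n)$ has a finite limit not exceeding $D(\phi\|\psi)$, then*

$$I(\rho_n)\to I(\phi),\qquad D(\rho_{n,E}\|\eta_n)\to D(\phi_E\|\zeta).$$

To prove this, take the universal $C^*$-algebra generated by $M_d$ and one symbol for each $X$, subject only to a common norm bound for $X$ and the $X_n$. It maps into each $M_d\otimes\mathcal E_n$ and onto $\mathcal B$. These maps fix $M_d$, so they respect the tensor factorization. The states pulled back to the universal algebra converge, which shows that $\psi$ is a product.

Pulling back cannot increase a relative entropy, and leaves it unchanged when the map is onto. By lower semicontinuity, each of the three terms of Eq. (3) therefore has a lower limit at least equal to its value on $\mathcal B$. The limit of their sum is at most the sum of these values. Hence each term converges. A similar use of sums of semicontinuous functions appears in Ref. [17].

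### B. Reordering of operators

Write $\|Z\|_\omega=\omega(Z^\dagger Z)^{1/2}$, and call a bounded family $Z_t$ *negligible* if $\|Z_t\|_\omega\to0$. Since $\omega$ and $\nu$ are faithful and normal, this is equivalent both to strong convergence to zero and to $\nu(Z_t^\dagger Z_t)\to0$.

A negligible family remains negligible under multiplication from the left by a bounded family, and under any time shift $\tau_{s(t)}$. The same holds for multiplication from the right by $\tau_{s(t)}(X)$ with fixed $X\in\mathcal A$. Indeed, the KMS condition gives

$$\|Z\tau_s(X)\|_\omega\le\|\tau_{-i\beta/2}(X)\|\,\|Z\|_\omega$$

for analytic $X$, and such $X$ are norm dense. In particular, both $\nu(Z_t)$ and $\rho_t(Z_t)=\rho_0(\tau_t(Z_t))$ tend to zero.

## IV. Results

### A. General criterion

Let $H_I=\sum_aA_a\otimes B_a$, with $1,A_1,A_2,\dots$ linearly independent. This says that the coupling contains no separate term acting on the bath alone.

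**Criterion.** *If Eq. (5) holds, the following are equivalent as $t\to\infty$.*

*(i) $I_{SE}(t)\to I_{\rm eq}$ for every initial state $\rho_S$.*

*(ii) The difference between the values of $I_{SE}(t)$ for any two initial states tends to zero.*

*(iii) Any two initial states with orthogonal supports produce bath states whose trace distance tends to one.*

*(iv) For all system observables $A,B\in M_d$,*

$$\omega\big([\tau_t(A),B]^\dagger[\tau_t(A),B]\big)\to0.\tag{9}$$

Post-thermalization is thus decided by an equilibrium four-point function of the system alone. Clearly (i) implies (ii). We prove the remaining implications in turn.

#### 1. From (ii) to (iii)

Take two initial states with orthogonal supports and their equal mixture, with mutual informations $I^1$, $I^2$ and $\bar I$. Apply Eq. (3) to each, with reference state $\nu$. Subtracting the third equation from the average of the first two and using Donald's identity gives

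$$\chi_{SE}=\tfrac12(I^1+I^2)-\bar I+\chi_S+\chi_E.\tag{10}$$

The Holevo quantity $\chi_{SE}=\ln2$ is conserved, while $\chi_S\to0$ by thermalization. Condition (ii) then forces $\chi_E\to\ln2$.

Let $T$ be the trace distance between the bath states $\rho_E^1$ and $\rho_E^2$. The state $\xi=[\rho_E^1+(\rho_E^2-\rho_E^1)_+]/(1+T)$ satisfies $\rho_E^i\le(1+T)\xi$. Hence

$$\chi_E\le\tfrac12\sum_iD(\rho_E^i\|\xi)\le\ln(1+T),$$

and $T\to1$.

#### 2. From (iii) to (iv)

Let $P\in M_d$ be a rank-one projector, and choose the initial states $P$ and $(1-P)/(d-1)$. By (iii), there are bath operators $0\le F_t\le1$ with $\rho_t^1(F_t)\to1$ and $\rho_t^2(F_t)\to0$. Put $Z_t=\tau_t(F_t)-P$. Then

$$\nu(Z_t^2)=\frac1d\rho_t^1\big((1-F_t)^2\big)+\frac{d-1}d\rho_t^2(F_t^2)\to0,$$

so $Z_t$ is negligible. Since $F_t$ commutes with $A$, we have $[\tau_t(A),P]=-[\tau_t(A),Z_t]$. This is negligible by Sec. III B. Such projectors span $M_d$, which proves Eq. (9).

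#### 3. From (iv) to (i)

Let $\mathcal N\subset\mathcal A$ be the $C^*$-algebra generated by $\tau_s(M_d)$ for all $s$. We first show that it contains $H_1$. Differentiating $\tau_s(A)$ at $s=0$ gives $[H_1,A]\in\mathcal N$. The average of $[H_1,u]u^\dagger$ over unitaries $u\in M_d$ equals $H_1$ with every system operator replaced by its traceless part. The traceless parts of the $A_a$ are linearly independent, so every $B_a$ lies in $\mathcal N$. Hence so does $H_1$.

It follows that $\mathcal N$ is also invariant under the uncoupled dynamics, and that $\omega|_{\mathcal N}$ is the perturbation of $\nu|_{\mathcal N}$ by $H_1$. Equations (2) and (7) therefore hold for the restricted states, with the same value of $L$.

By (iv), each commutator $[\tau_s(A),\tau_{s'-t}(B)]$ is negligible. The Leibniz rule and norm approximation extend this to $[X,\tau_{-t}(Y)]$ for all $X,Y\in\mathcal N$. Any product of operators of these two types can thus be reordered into the form $X\tau_{-t}(Y)$, with a negligible error. Equation (6) then supplies the first hypothesis of the Lemma, with

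$$\mathcal B=\mathcal N\otimes\mathcal N,\qquad\phi=\omega\otimes\rho_0,\qquad\psi=\nu\otimes\omega.$$

The system belongs to the first factor. Additivity and Eq. (7) give $D(\phi\|\psi)=L$, which is the second hypothesis. Therefore

$$I_{SE}(t)\to I(\phi)=I(\omega|_{\mathcal N})\le I_{\rm eq}.$$

Together with Eq. (8), this proves (i).

### B. Noninteracting resonant level

This model can be solved at all times, whether or not it thermalizes. Let $h$ be the bounded single-particle Hamiltonian, $|0\rangle$ the level, $p_0$ its initial occupancy, and $f$ the Fermi function. The correlation matrix [18] is $C(t)=e^{-iht}C(0)e^{iht}$, with $C(0)={\rm diag}[p_0,f(\epsilon_1),f(\epsilon_2),\dots]$.

For a probability measure $w$ on $[0,1]$, with averages $\langle\cdot\rangle$, define

$$\Phi[w]=\int_0^\infty du\,\ln\left[\langle u+x\rangle\Big\langle\frac1{u+x}\Big\rangle\langle u+1-x\rangle\Big\langle\frac1{u+1-x}\Big\rangle\right].\tag{11}$$

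*At any time, temperature and coupling, $I_{SE}(t)=\Phi[w_t]$, where*

$$w_t=|\langle0|e^{iht}|0\rangle|^2\,\delta_{p_0}+\sum_k|\langle k|e^{iht}|0\rangle|^2\,\delta_{f(\epsilon_k)}.\tag{12}$$

To see this, note that $w_t$ is the spectral measure of $C=C(t)$ in the vector $|0\rangle$. The entropy of a Gaussian state is $-{\rm Tr}[C\ln C+(1-C)\ln(1-C)]$. Insert the representation

$$-x\ln x=\int_0^\infty du\,[\ln(u+x)-(1-x)\ln u-x\ln(1+u)]$$

into $S_S+S_E-S_{SE}$. The terms affine in $x$ cancel. With $C_E$ the bath block of $C$, Cramer's rule gives

$$\frac{\det(u+C_E)}{\det(u+C)}=\langle0|(u+C)^{-1}|0\rangle,$$

and likewise for $1-C$. This yields Eq. (11) for a finite bath.

By the Kantorovich inequality, the integrand of Eq. (11) lies between $0$ and $2\ln[1+1/(4u(1+u))]$. Thus $\Phi$ is continuous under weak convergence of measures. The formula then extends to an infinite bath by restriction to increasing finite sets of modes.

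Now let $h$ have no singular continuous spectrum, and split $|0\rangle=|v_c\rangle+|v_b\rangle$ into continuum and bound-state parts. Let $w_c$ be the spectral measure of $f(h)$ in $|v_c\rangle$, and $w_b(t)$ that of $C(0)$ in $e^{iht}|v_b\rangle$. Then

$$I_{SE}(t)-\Phi[w_c+w_b(t)]\to0.\tag{13}$$

Indeed, $e^{iht}|v_c\rangle$ tends weakly to zero, while $e^{iht}|v_b\rangle$ stays in a compact set. The cross terms in every moment of $w_t$ therefore vanish. In the continuum term, $C(0)$ may be replaced by $f(h)$, because their difference is compact. Uniform continuity of $\Phi$ gives Eq. (13).

Without bound states, the limit is $\Phi[w_c]=I_{\rm eq}$, however non-Markovian the dynamics is. As an example, attach the level with hopping $J\neq0$ to a semi-infinite chain with hopping $J_E$, all site energies being zero. For $\lambda=J^2/J_E^2<2$ there is no bound state, and the spectral density of $h$ in $|0\rangle$ is

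$$\frac{\lambda}{2\pi}\frac{\sqrt{4J_E^2-\epsilon^2}}{(1-\lambda)\epsilon^2+\lambda^2J_E^2},\qquad|\epsilon|\le2|J_E|.\tag{14}$$

At $\lambda=1$, the amplitude $\langle0|e^{iht}|0\rangle$ is a Bessel function divided by $t$. The memory of $p_0$ then vanishes and revives infinitely often, yet post-thermalization is complete.

### C. Interacting fermions and the spin chain

#### 1. The interacting resonant level of Ref. [3]

This model has $K$ bath levels placed symmetrically about $\mu=0$, and an initially empty level of energy $-U$. The Coulomb term is $V\hat n_0\hat N_E$, with $V=U/(K/2-1)$. In terms of the conserved total particle number $\hat N$, one has $\hat n_0\hat N_E=\hat n_0(\hat N-1)$. Hence

$$H=H_{U=0}+V\hat n_0(\hat N-K/2).\tag{15}$$

Initially $\langle(\hat N-K/2)^2\rangle=\sum_kf(\epsilon_k)[1-f(\epsilon_k)]\le K/4$. Duhamel's formula, applied to a purification, bounds the trace distance between the states evolved with $H$ and $H_{U=0}$ by

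$$\delta=\frac{|U|\,t\sqrt K}{K-2}.$$

The continuity bounds for the entropy and the conditional entropy [19] do not involve the bath dimension. The two mutual informations therefore differ by $O(\delta\ln\delta^{-1})$. *At every fixed time, the dependence of $I_{SE}$ on $U$ vanishes as $K\to\infty$.* The suppression found at $K=7$ is thus a finite-size effect, contrary to the interpretation given in Ref. [3].

#### 2. Exact limit

We next consider interactions that survive the thermodynamic limit. Let $\mathcal A$ be the algebra of fermionic modes, with finitely many of them generating $M_d$. Let $\Pi$ be the parity of the system. The bath algebra $\mathcal E$ is generated by the operators $\Pi c_k$. For even states, this convention gives the usual fermionic mutual information. It also describes the XY chain through the Jordan-Wigner transformation, and there $\rho_S$ need not commute with $\Pi$.

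Let $\eta$, $H_1$ and the bath dynamics be even. Assume Eq. (5) and

$$\|\tau_t(X)Y\mp Y\tau_t(X)\|\to0\tag{16}$$

for operators of definite parity, where the lower sign applies when both are odd.

For a quadratic Hamiltonian with absolutely continuous single-particle spectrum, both assumptions follow from Wick's theorem and the Riemann-Lebesgue lemma. They persist under sufficiently weak local interactions [20,21], as shown in Appendix A. An example is the chain of Eq. (14) with the added term $U\hat n_0\hat n_1$, for $|U|$ below a positive threshold independent of temperature.

Define

$$\Pi_\pm=\frac{1\pm\Pi}2,\qquad p_\pm=\omega(\Pi_\pm),\qquad\omega_E^\pm(Y)=\frac{\omega(\Pi_\pm Y)}{p_\pm},$$

and put $\rho^+=\rho_S$, $\rho^-=\Pi\rho_S\Pi$. Let $\chi_E$, $\chi_R$ and $\chi_{ER}$ be the Holevo quantities of the states $\omega_E^\pm$, $\rho^\pm$ and $\omega_E^\pm\otimes\rho^\pm$, taken with probabilities $p_\pm$.

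*Under these assumptions, for every $\rho_S$,*

$$\lim_{t\to\infty}I_{SE}(t)=I_{\rm eq}+\chi_{ER}-\chi_E.\tag{17}$$

*The limit equals $I_{\rm eq}$ if and only if $[\rho_S,\Pi]=0$, and it always obeys*

$$\chi_R\le\lim_{t\to\infty}I_{SE}(t)\le\chi_R+I_{\rm eq}.\tag{18}$$

To derive this, let $\mathcal B$ be the fermionic algebra of two copies of all modes. Equations (6) and (16) give the first hypothesis of the Lemma, with $\phi(XY)=\omega(X)\rho_0(Y)$ and $\psi(XY)=\nu(X)\omega(Y)$. Here $X$ belongs to the first copy and $Y$ to the second.

We evaluate the entropies on finite sets of modes and then let these sets grow. Denote the first copy by $SE$ and the second by $RE'$. Represent $Y$ by $1\otimes Y$, and represent $X=X_{\rm even}+X_{\rm odd}$ by

$$X_{\rm even}\otimes1+X_{\rm odd}\otimes\Pi_R\Pi_{E'}.$$

Since $\omega$ and $\nu$ are even, $\phi$ and $\psi$ become the ordinary products $\omega\otimes\rho_0$ and $\nu\otimes\omega$. Hence $D(\phi\|\psi)=L$, and the Lemma gives $I_{SE}(t)\to I(\phi)$.

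To find $I(\phi)$, introduce the commuting unitaries

$$\Lambda_{ab}=\tfrac12(1+\Pi_a+\Pi_b-\Pi_a\Pi_b),$$

each of which applies the parity of one part when the other is odd. A system observable is represented by $A\otimes1$ conjugated with $\Lambda_{SR}\Lambda_{SE'}$. Therefore $I(\phi)$ is the mutual information between $S$ and $ERE'$ in the state $\omega\otimes\rho_S\otimes\eta$ conjugated with the same unitary.

The state $\eta$ commutes with $\Pi_{E'}$, and $\Pi_S\omega\Pi_S=\Pi_E\omega\Pi_E$. Thus $\Lambda_{SE'}$ acts on this state exactly as $\Lambda_{EE'}$ does. The latter does not involve $S$ and can be dropped, after which $E'$ is uncorrelated with the rest.

We are left with $\Lambda_{SR}(\omega\otimes\rho_S)\Lambda_{SR}$. Its entropy is $S(\omega)+S(\rho_S)$, and its marginals are $\omega_S$ and $\sum_\pm p_\pm\omega_E^\pm\otimes\rho^\pm$. Combining the three entropies gives Eq. (17). Equation (18) follows from $\chi_R\le\chi_{ER}\le\chi_R+\chi_E$ and $\chi_E\le I_{\rm eq}$.

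If $\rho^+=\rho^-$, then $\chi_{ER}=\chi_E$. Conversely, suppose that $\chi_{ER}=\chi_E$. Petz's equality theorem [22] then provides one channel that maps both $\omega_E^\pm$ to $\omega_E^\pm\otimes\rho^\pm$. Monotonicity of the fidelity $F$ gives

$$F(\omega_E^+,\omega_E^-)\le F(\omega_E^+,\omega_E^-)\,F(\rho^+,\rho^-).$$

The states $\omega_E^\pm$ are faithful, so their fidelity is positive. Hence $\rho^+=\rho^-$.

#### 3. Consequences

All physical fermionic states commute with parity. *Weakly interacting fermions therefore post-thermalize completely, including for non-Gaussian initial states.* Equation (16) also provides examples satisfying the Criterion, such as a qubit formed by the bilinears of three Majorana operators of the chain.

The XY chain of Ref. [3] corresponds to Eq. (14) with $\lambda=0.16$ and $p_\pm=1/2$. For the initial state $|{\downarrow}\rangle$, the limit is $I_{\rm eq}$. For $(|{\downarrow}\rangle+|{\uparrow}\rangle)/\sqrt2$, the states $\rho^\pm$ are orthogonal, and the limit is

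$$\ln2+I_{\rm eq}-\chi_E\ge\ln2.$$

This accounts for the unexplained observation of Ref. [3]. The outgoing fermion carries a Jordan-Wigner string that ends on the system. The sign of its coherence therefore stays correlated with the parity of the system at any distance.

### D. Chaotic bath

Two algebras are *free* if every alternating product of their zero-mean elements has zero mean [23]. Chaotic dynamics is expected to make early and late observables free [13,14].

Fix $\beta$ and the Gibbs state $\gamma\propto e^{-\beta H_S}$. Consider any sequence of baths, finite or infinite, and of times $t_n$, such that $\varepsilon=\beta\|H_I\|\to0$. Assume that $M_d$ and $\tau_{-t_n}(M_d)$ become free in the state $\omega$. Let $\rho_S$ commute with $\gamma$, and regard $r=\rho_S\gamma^{-1}$ as a random variable in the state $\gamma$.

*Then $I_{\rm eq}\to0$ and $\sigma\to D(\rho_S\|\gamma)$, while*

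$$D(\rho_E\|\rho_E^{\rm eq})\to\langle y\ln y\rangle,\qquad I_{SE}\to D(\rho_S\|\gamma)-\langle y\ln y\rangle.\tag{19}$$

*Here $y\ge0$ is the bounded random variable with free cumulants*

$$\kappa_m(y)={\rm Tr}(\gamma^{2m-1})\,\kappa_m(r).\tag{20}$$

*The limit of $I_{SE}$ is strictly positive unless $\rho_S=\gamma$.*

For the derivation, use Eq. (2) with $\nu_\gamma=\gamma\otimes\eta$ in place of $\nu$ and $H_I$ in place of $H_1$. It gives

$$I_{\rm eq}\le D(\omega\|\nu_\gamma)\le2\varepsilon,\qquad|D(\rho_t\|\nu_\gamma)-D(\rho_S\|\gamma)|\le2\varepsilon.$$

By Pinsker's inequality, $\|\omega-\nu_\gamma\|\le2\sqrt\varepsilon$. Since $\rho_0(X)=\nu_\gamma(rX)$ and $\omega$ is stationary, $\rho_t(X)$ differs from $\omega(\tau_{-t}(r)X)$ by at most $2\sqrt\varepsilon\|r\|\|X\|$.

The Lemma now applies with $(\mathcal B,\psi)$ the reduced free product of two copies of $(M_d,\gamma)$. The limit state is $\phi(X)=\psi(r'X)$, where $r'$ is $r$ in the second copy. The entropy hypothesis holds because restriction to that copy gives $D(\phi\|\psi)\ge D(\rho_S\|\gamma)$. Freeness gives $\phi_S=\gamma$, so $\sigma\to D(\rho_S\|\gamma)$.

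In the eigenbasis of $\gamma$, write $r'=\sum_{ij}|i\rangle\langle j|\otimes r_{ij}$. Then

$$\phi_E(Y)=\zeta(yY),\qquad y=\sum_i\gamma_ir_{ii}.$$

Hermiticity of $\phi_E$ implies $\zeta(yY)=\zeta(Yy)$, so $D(\phi_E\|\zeta)=\zeta(y\ln y)$. This proves Eq. (19). Equation (20) is derived in Appendix B.

Finally, $I(\phi)=0$ would give $\psi((r'-y)X)=0$ for all $X$, and hence $\kappa_2(y)=\kappa_2(r)$. Since ${\rm Tr}\,\gamma^3<1$, this forces $r=1$.

Close to equilibrium, expanding Eq. (19) to second order shows that the fraction $1-{\rm Tr}\,\gamma^3$ of the entropy production remains in $I_{SE}$. For a pure qubit with $\gamma=1/2$, Appendix B gives

$$I_{SE}\to\ln\frac{128}{27}-1\approx0.556,\tag{21}$$

which is about 80% of $\sigma=\ln2$.

Freeness is a theorem for a Hamiltonian drawn from the Gaussian unitary ensemble at $\beta=0$, when first the dimension and then the time tend to infinity. In that limit $e^{iHt}$ becomes a Haar unitary free from $M_d$ [23]. For general chaotic baths, it remains a hypothesis.

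### E. Central spin model

In this model $H_I=s_0^+B+{\rm h.c.}$, with $B=J\sum_{k=1}^Ks_k^-$. The bath fields are evenly spaced in $[-W/2,W/2]$, and $J^2=\Gamma W/[2\pi(K-1)]$. The coupling becomes unbounded as $K\to\infty$, so the Criterion does not apply. We have instead the following result. *At every fixed time and for every initial state,*

$$\sigma-I_{SE}=D(\rho_E\|\rho_E^{\rm eq})\to0\qquad(K\to\infty,\ \beta\to0).\tag{22}$$

Let $\mathcal U$ be the propagator in the interaction picture, and treat $\eta$ as a density matrix. Bounding the relative entropy by its Rényi-2 counterpart gives

$$D(\rho_E\|\eta)\le\ln{\rm Tr}(\eta\,y^\dagger y),\qquad y=\rho_E\eta^{-1}={\rm Tr}_S(\mathcal U\rho_S\,\eta\,\mathcal U^\dagger\eta^{-1}).$$

Expand the four propagators in Dyson series. A term of total order $n$ contains the thermal mean of $n$ operators $J\sum_kb_ks_k^\pm$, with $|b_k|\le e^{\beta W/2}$.

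Only index patterns in which no spin appears exactly once contribute. They involve at most $n/2$ distinct spins. The mean is therefore bounded by $b_n^{\rm Bell}(e^{\beta W/2}J\sqrt K)^n$, where $b_n^{\rm Bell}$ counts the partitions of $n$ elements. The series $\sum_nb_n^{\rm Bell}x^n/n!$ converges for every $x$, so the limit may be taken term by term.

As $K\to\infty$, only pairings survive. As $\beta\to0$, the pair correlators become independent of operator order, and conjugation by $\eta$ drops out. Every term thus tends to its value for a classical Gaussian field $B(t)$. For such a field $\mathcal U$ is a random unitary acting on the system alone, and $y=1$. This proves Eq. (22).

A hot spin bath therefore acts as classical noise, which postpones post-thermalization beyond any fixed time.

## V. Conclusions

For a thermalizing system with bounded coupling, post-thermalization for all initial states is equivalent to the decay of the out-of-time-order commutators of system observables. It is also equivalent to the bath retaining a perfect record of the initial state. Neither interactions nor non-Markovianity suffice to suppress it. It fails when early and late observables keep a nontrivial exchange relation, and we have calculated the residual correlation for the fermionic and free relations.

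Some questions remain open. The Criterion takes thermalization as a hypothesis, gives no decay rate, and does not cover unbounded couplings to bosons. Equation (16) has been verified only for quadratic and weakly interacting fermions. The value in Eq. (19) is restricted to small $\beta\|H_I\|$ and to initial states commuting with $\gamma$. Finally, Eq. (22) does not determine the long-time behavior of the central spin at fixed $\beta>0$.

## Appendix A: Weak local interactions

The scattering result needed in Sec. IV C goes back to Refs. [20,21]. We give a short derivation for completeness.

Let $m(v)=c(v)+c^\dagger(v)$. Denote the quadratic dynamics by $\tau_t^0(m(v))=m(e^{iht}v)$, and its Gibbs state by $\omega_0$. Add an interaction $U\mathcal V$, where $\mathcal V$ is an even self-adjoint polynomial in finitely many $m(e_j)$.

Assume that $\langle v|e^{iht}|v'\rangle$ is integrable in time for $v,v'$ in a dense subspace containing the $e_j$. This implies absolutely continuous spectrum. It holds for finitely supported vectors in the chain of Eq. (14). These are polynomials in $h$ applied to $|0\rangle$, so the square-root band edges give decay as $|t|^{-3/2}$.

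One has $[\mathcal V,m(v)]=\sum_j{\rm Re}\langle e_j|v\rangle\,\mathcal V_j$, with odd polynomials $\mathcal V_j$. Fix $v$ in the dense subspace and put

$$G(t)=\max_j\|\{\tau_t(m(e_j)),m(v)\}\|.$$

By the Leibniz rule, both $\|\{\tau_t(\mathcal V_j),m(v)\}\|$ and $\|[\tau_t(\mathcal V),m(v)]\|$ are at most $aG(t)$, with $a$ depending only on $\mathcal V$. Duhamel's formula

$$\tau_t(m(e_l))=m(e^{iht}e_l)+iU\int_0^tds\,\tau_s\big([\mathcal V,m(e^{ih(t-s)}e_l)]\big)$$

then gives, for $t\ge0$,

$$G(t)\le G_0(t)+a|U|\int_0^tds\,\ell(t-s)G(s).\tag{A1}$$

Here $G_0(t)=2\max_j|\langle v|e^{iht}|e_j\rangle|$ and $\ell(t)=\max_l\sum_j|\langle e_j|e^{iht}|e_l\rangle|$ are integrable. Integrating Eq. (A1) over a finite interval and letting its length grow shows that $G$ is integrable whenever $a|U|\|\ell\|_1<1$. The same argument applies to negative times.

The time derivative of $\tau^0_{-t}\tau_t(m(v))$ has norm at most $a|U|G(-t)$. Hence $\alpha=\lim_{t\to\infty}\tau^0_{-t}\tau_t$ exists on $\mathcal A$. It is an isometric homomorphism that preserves parity and satisfies $\alpha\tau_t=\tau_t^0\alpha$. The state $\omega_0\circ\alpha$ is therefore KMS for $\tau_t$. The KMS state of a quadratic dynamics is unique, and uniqueness survives bounded perturbations [15], so $\omega=\omega_0\circ\alpha$. Equations (5) and (16) are thus inherited from the quadratic model.

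## Appendix B: Spectrum of the chaotic bath

For $\gamma=1/d$, Eq. (20) follows from the known compression formulas of free probability [23]. We derive it here for general $\gamma$.

With $e_{ij}=|i\rangle\langle j|$ in the first copy, the product form $\psi=\gamma\otimes\zeta$ gives

$$\zeta(r_{i_1i_1}\cdots r_{i_ni_n})=\gamma_{i_1}^{-1}\,\psi(r'e_{i_1i_2}\,r'e_{i_2i_3}\cdots r'e_{i_ni_1}).$$

For free variables, the expectation on the right is a sum over noncrossing partitions $\pi$ of $\{1,\dots,n\}$ (Ref. [23], Theorem 14.4). Each term is a product of free cumulants of $r$ over the blocks of $\pi$, times moments of the matrix units over the blocks of the Kreweras complement of $\pi$.

These moments vanish unless $i_l$ is constant on each block of $\pi$. In that case, a block of the complement with smallest element $l$ contributes $\gamma_{i_l}$. The smallest elements are those $l$ that are not last in their block of $\pi$, together with the last element of the block containing 1. The latter cancels the prefactor $\gamma_{i_1}^{-1}$. A block $b\in\pi$ carrying the index $i$ therefore contributes $\gamma_i^{|b|-1}\kappa_{|b|}(r)$.

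Multiplying by $\prod_l\gamma_{i_l}$ and summing over the indices, we find

$$\zeta(y^n)=\sum_\pi\prod_{b\in\pi}{\rm Tr}(\gamma^{2|b|-1})\,\kappa_{|b|}(r).\tag{B1}$$

This is the moment-cumulant relation for Eq. (20).

For a pure qubit with $\gamma=1/2$, we have $\kappa_m(y)=4^{1-m}\kappa_m(r)$, and $r-1$ takes the values $\pm1$ with equal probabilities. Thus $y=1+x/4$, where $x$ is a sum of four free copies of $r-1$. It has the Kesten density $2\sqrt{12-x^2}/[\pi(16-x^2)]$ [24].

Substituting $x=2\sqrt3\cos\theta$ and $q=1/\sqrt3$ gives

$$\langle y\ln y\rangle=\frac2\pi\int_0^\pi d\theta\,\frac{\sin^2\theta}{|1-qe^{i\theta}|^2}\Big[\ln\frac34+\ln|1+qe^{i\theta}|^2\Big].$$

The factors have the Fourier series

$$\frac{2\sin^2\theta}{|1-qe^{i\theta}|^2}=1+q\cos\theta-2\sum_{n\ge2}q^n\cos n\theta,$$

$$\ln|1+qe^{i\theta}|^2=2\sum_{n\ge1}\frac{(-1)^{n+1}q^n}{n}\cos n\theta.$$

Therefore

$$\langle y\ln y\rangle=\ln\frac34+\frac13-2\Big(\ln\frac43-\frac13\Big)=1-3\ln\frac43.\tag{B2}$$

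Subtracting this from $\ln2$ gives Eq. (21).
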